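# Fermi gases with large imaginary mass imbalance and the exactness of mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo (MC) calculations of mass-imbalanced Fermi gases have no sign problem if the imbalance is imaginary, $\bar m=iy$. The continuation to real masses has so far been guided by a mean-field analysis of unknown accuracy. We control this approximation for the lattice gas with contact attraction, in any dimension and at any coupling, chemical potential and temperature. We prove that the mean-field pressure is a lower bound on the exact pressure for every $y$. We also prove that their difference vanishes as a power of $1/y$, up to a finite-size term, uniformly down to zero temperature. For $y\to\infty$ the exact pressure of the infinite system converges, at every temperature, to the zero-temperature BCS value. Thus $1/y$ is a small parameter for the strongly coupled gas, and the analytic continuation has an exactly known end point. We compare this end point with published MC results at unitarity.

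---

***Introduction –*** Two-component Fermi gases near a Feshbach resonance provide one of the cleanest settings for strongly coupled superfluidity. At unitarity their ground-state energy is fixed by a single number, the Bertsch parameter $\xi$. Bardeen-Cooper-Schrieffer (BCS) theory gives $\xi=0.5906$, which is too large by about one half. Controlled expansions have required a change in the dimension or in the number of species [1], and quantitative work relies on MC calculations.

For species of unequal mass these calculations have a sign problem, except in special cases such as half filling [2]. Roscher, Braun, Chen and Drut showed that complex conjugate masses restore a positive measure [3], extending an earlier proposal for spin imbalance [4]. They derived the phase diagram and a radius of convergence in the mean-field approximation. The method has since been applied at unitarity [5] and in one dimension [6]. Both studies point out that the analytic properties of the full partition function are poorly known. The Hamiltonian is not Hermitian, so even the usual variational principle is unavailable.

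Rigorous results exist for neighboring problems. Kashima treated an imaginary magnetic field in the reduced BCS model, where the interaction is of mean-field type from the outset [7]. For Hermitian attractive Hubbard models, Rayudu *et al.* recently proved a Lee-Yang theorem [8] and the polynomial-time convergence of an MC algorithm [9]. The imaginary-mass Hamiltonian is also related to a Lindblad generator [10], and the limit of a strong coherent term has been studied for the spectral gap of such generators in finite dimension [11]. None of these works determines the equation of state with a contact interaction at imaginary mass imbalance.

Here we bound this equation of state for all $y$ and determine it for $y\to\infty$. The physical picture is simple. At fixed reduced mass, the total mass of a pair is proportional to $1/(1+y^2)$. Pairs therefore become light while their binding is unchanged, and the order parameter ceases to fluctuate.

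***Formalism –*** We use a periodic lattice of $V=L^d$ sites with unit spacing and $L\ge2$. The dispersion is $\varepsilon_k=\sum_i e(k_i)$, where either $e(k)=k^2$ on $(-\pi,\pi]$ or $e(k)=2-2\cos k$. As in Ref. [3], the masses are $1/(2m_{\uparrow,\downarrow})=1\pm\bar m$. For $\bar m=iy$ the Hamiltonian is

$$
H=\sum_{k,\sigma=\pm}(\varepsilon_k-\mu+i\sigma\eta_k)\big(n_{k\sigma}-\tfrac12\big)-j\sum_x(b_x+b_x^\dagger)-U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big),\tag{1}
$$

with $U>0$, $b_x=c_{x\downarrow}c_{x\uparrow}$ and $\eta_k=y\varepsilon_k+\theta$. The imaginary Zeeman field $\theta$ and the pair source $j\ge0$ are auxiliary. The gas of Ref. [3] has $\theta=j=0$ and chemical potential $\mu-U/2$.

We collect the fields in $v=(\mu,\theta,j)$ and define

$$
\mathcal Z=\mathrm{Tr}\,e^{-\beta H},\qquad p(U,v)=\frac{\ln\mathcal Z}{\beta V},\qquad \beta=1/T .
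$$

Up to an additive constant, $p$ is the pressure. At $U=0$ it equals

$$
p_0(v)=\frac1{\beta V}\sum_k\ln\big[2\cosh\beta E_k+2\cos\beta\eta_k\big],\qquad E_k=\sqrt{(\varepsilon_k-\mu)^2+j^2}.\tag{2}
$$

The mean-field pressure is

$$
p_{\rm MF}(U,v)=\sup_{v'=(\mu',\theta',\Delta),\ \Delta>0}\Big[p_0(v')-\frac{|v'-v|^2}{U}\Big].\tag{3}
$$

The choice $\mu'=\mu-U/2$, $\theta'=0$ gives the order-parameter potential of Ref. [3] in its single-channel lattice form. Optimizing over $\mu'$ and $\theta'$ adds the Hartree shifts.

We can now state the results. First, for all parameter values,

$$
p\ge p_{\rm MF}.\tag{4}
$$

Second, fix $d$, $U$, $\mu$, $j\ge0$ and any $T_0>0$, and set $\theta=0$. There is a constant $C$ such that, for all $L$, all $T\le T_0$ and all $|y|\ge1$,

$$
p\le p_{\rm MF}+C\big(|y|^{-\kappa}+L^{-1/6}\big),\qquad \kappa=\frac{2d}{18d+27}.\tag{5}
$$

Third, under the same conditions,

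$$
\limsup_{L\to\infty}|p-p_{\rm BCS}|\le C|y|^{-\kappa},\tag{6}
$$

where the limit depends on neither $y$ nor $T$:

$$
p_{\rm BCS}=\sup_{\mu',\Delta>0}\Big[\int\!\frac{d^dk}{(2\pi)^d}\sqrt{(\varepsilon_k-\mu')^2+\Delta^2}-\frac{(\mu'-\mu)^2+(\Delta-j)^2}{U}\Big].\tag{7}
$$

The three statements also hold at $T=0$. There $p=-E_0/V$, where $E_0$ is the smallest real part of an eigenvalue of $H$.

Below, $C$ denotes constants that are independent of $y$, $\theta$, $L$ and $T\le T_0$, and uniform for bounded $U$, $\mu$ and $j$. Exchanging the species allows us to take $y\ge0$. The norm of $e^{-\beta H}$ is controlled by the Hermitian part of $H$, which contains neither $y$ nor $\theta$. Hence

$$
p\le C_0(1+|\mu|+j),\tag{8}
$$

with $C_0$ independent of $\mu$ and $j$.

***Positive weights –*** In terms of $\Psi_x=(c_{x\uparrow},c^\dagger_{x\downarrow})$, the quadratic part of $H$ is $H_2=\Psi^\dagger M\Psi-\frac12\mathrm{tr}M$. With Pauli matrices $\sigma_a$ in Nambu space,

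$$
M=(\varepsilon-\mu)\sigma_3-j\sigma_1+i\eta .
$$

We say that a matrix $M(\tau)$ has *margin* $\gamma>0$ if $\sigma_1M+M^\dagger\sigma_1\le-2\gamma$. The form $q(\psi)=\psi^\dagger\sigma_1\psi$ then grows along solutions of $\dot\psi=-M\psi$ according to

$$
\dot q\ge2\gamma|\psi|^2 .\tag{9}
$$

Monotone forms of this kind were used in Refs. [8,12]. Our $M$ has margin $j$ for every $y$. We assume $j>0$ until stated otherwise.

The interaction is $-\frac U4\sum_x\mathcal P_x$, where $\mathcal P_x=(1-2n_{x\uparrow})(1-2n_{x\downarrow})$. Expanding in it, as in continuous-time MC [13], gives

$$
\mathcal Z=\sum_{n\ge0}\Big(\frac U4\Big)^n\sum_{x_1,\dots,x_n}\int_{0<\tau_1<\dots<\tau_n<\beta}w,\qquad w=(-1)^ne^{\frac12\int\mathrm{tr}M\,d\tau}\det(1+B).\tag{10}
$$

Here $B$ propagates $\psi$ once around the time circle. At each vertex $(x_i,\tau_i)$ both components of $\psi_{x_i}$ change sign. These reflections are unitary and preserve $q$.

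Let $B_\tau$ be the same propagator started at time $\tau$, and define

$$
S(\tau)=(B_\tau-1)(B_\tau+1)^{-1}.
$$

To see that $S$ exists and is bounded, put $f=(1+B_\tau)\psi$. Then

$$
\frac{\gamma}{C}|\psi|^2\le q(B_\tau\psi)-q(\psi)=q(f)-2\,\mathrm{Re}\,f^\dagger\sigma_1\psi\le|f|^2+2|f||\psi| .\tag{11}
$$

The first inequality follows from Eq. (9) and $\beta\ge1/T_0$, because $|\psi|$ can decay no faster than the norm of the Hermitian part of $M$ allows. Thus $1+B_\tau$ is invertible, and in every configuration

$$
\|S(\tau)\|\le C/\gamma .\tag{12}
$$

The difference $q(B_\tau\psi)-q(\psi)$ also equals $\mathrm{Re}\,f^\dagger\sigma_1Sf$. Hence $\sigma_1S$ has a positive definite Hermitian part.

The weights $w$ are real, since $H_2$ and $\mathcal P_x$ are invariant under complex conjugation combined with $c_\uparrow\to c_\downarrow$, $c_\downarrow\to-c_\uparrow$. At $j=0$ each weight is a squared modulus, which is nonzero for $\mu\to-\infty$. For $j>0$ it never vanishes, so it is positive by continuity. Equation (10) therefore defines a probability measure, invariant under space and time translations. We denote its mean by $\mathbb E$.

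The relation $\sigma_2M^\dagger\sigma_2=-M$ implies $\sigma_2B_\tau^\dagger\sigma_2=B_\tau^{-1}$, and hence $\sigma_2S^\dagger\sigma_2=-S$. The on-site block of $S$ is thus

$$
S_{xx}=is_0+s_1\sigma_1+is_2\sigma_2+s_3\sigma_3,
$$

with real $s_a(x,\tau)$ and $s_1>0$. A variation of $M$ changes $\ln w$ by $-\frac12\int\mathrm{tr}(\delta M\,S)\,d\tau$. An additional vertex multiplies $w$ by $-\det S_{xx}$. With $\nabla=(\partial_\mu,\partial_\theta,\partial_j)$ we obtain

$$
\nabla p=\mathbb E\,(s_3,s_0,s_1),\qquad \partial_Up=\tfrac14\mathbb E\big(s_0^2+s_1^2-s_2^2+s_3^2\big).\tag{13}
$$

In particular, $\partial_jp>0$.

***Zeros of the partition function –*** We need a version of the Lee-Yang theorem of Ref. [8] for non-Hermitian, time-dependent generators. Let $M(\tau)$ be continuous in $\tau$, have a positive margin, and depend holomorphically on a parameter in a connected domain. Let $H(\tau)$ be the corresponding interacting Hamiltonian. Let $X$ be either the identity or the one-site operator

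$$
X=(1+Jb^\dagger)(1+\alpha n_\uparrow)(1+\alpha^*n_\downarrow)(1+J'b),\tag{14}
$$

with fixed $\alpha\neq-1$ and $\mathrm{Re}\,J,\mathrm{Re}\,J'>0$.

*As a function of the parameter and of $J,J'$, the trace $\mathrm{Tr}[X\,\mathcal Te^{-\int H d\tau}]$ either has no zeros or vanishes identically.*

To prove this, write the interaction as $-U\sum_x n_{x\uparrow}n_{x\downarrow}$ and absorb the remainder into $\mu$ and a constant. The margin is unchanged. Divide time into steps $\delta$. At each step and site, replace the interaction by a factor $(1+Jb^\dagger)(1+J'b)$ with its own pair of variables in the right half-plane.

The trace is now a nonzero multiple of a determinant $\det(1+B)$. On $\psi_x=(\psi_1,\psi_2)$, the factor $1+Jb^\dagger$ acts as $\psi_1\to\psi_1+J\psi_2$ and raises $q$ by $2\,\mathrm{Re}J\,|\psi_2|^2$. The factor $1+J'b$ acts in the same way with the components exchanged. The middle factors of Eq. (14) act as $\mathrm{diag}\big(1+\alpha,(1+\alpha^*)^{-1}\big)$ and preserve $q$. By Eq. (9), $B\psi=-\psi$ has no nonzero solution, so the trace does not vanish.

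The operation $1+t\,\partial_J\partial_{J'}$ with $t\ge0$ preserves this property, as in the Heilmann-Lieb and Lieb-Sokal arguments [14]. Fix all other variables. If the coefficient of $JJ'$ vanishes, nothing changes. Otherwise the trace is proportional to $(J+a)(J'+a')+c$, and the operation adds $t$ to $c$.

Let $\Omega$ be the range of $(J+a)(J'+a')$. If $\mathrm{Re}\,a<0$ or $\mathrm{Re}\,a'<0$, then $\Omega=\mathbb C$, which is excluded. Hence $z=J+a$ has positive real part, and $zz'+t=z(z'+t/z)$ shows that $\Omega+t\subset\Omega$. Therefore $-c\notin\Omega$ implies $-c-t\notin\Omega$.

We apply this operation to every inserted factor with $t=\delta U$, and then set its variables to $J=J'=\delta^2$. Each factor becomes $1+\delta Un_\uparrow n_\downarrow+O(\delta^2)$. The Trotter formula and Hurwitz's theorem complete the proof.

***Mean-field bound –*** We now prove Eq. (4). Let $\langle O\rangle=\mathrm{Tr}(Oe^{-\beta H})/\mathcal Z$, and put

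$$
n=\langle n_\uparrow\rangle=\langle n_\downarrow\rangle^*,\qquad D=\langle n_\uparrow n_\downarrow\rangle\in\mathbb R,\qquad F=\langle b\rangle=\langle b^\dagger\rangle=\tfrac12\partial_jp>0 .
$$

The equality of $\langle b\rangle$ and $\langle b^\dagger\rangle$ follows from $\langle[N,H]\rangle=0$, where $N$ is the particle number. Multiplying out Eq. (14) gives

$$
\langle X\rangle=c_\alpha+F(J+J')+DJJ',\qquad c_\alpha=1+2\,\mathrm{Re}(\alpha n)+|\alpha|^2D .
$$

Conjugation by $e^{i\phi N/2}$ sends $(J,J')$ to $(e^{i\phi}J,e^{-i\phi}J')$ and changes the margin to $j\cos\phi$. Taking $\phi$ slightly above $-\pi/2$, we conclude from the preceding section that $\langle X\rangle\ne0$ whenever $\mathrm{Im}J>0>\mathrm{Im}J'$.

On the other hand, the solution of $\langle X\rangle=0$ satisfies

$$
\mathrm{Im}J=\frac{(c_\alpha D-F^2)\,\mathrm{Im}J'}{|F+DJ'|^2}.
$$

It follows that $c_\alpha D\ge F^2$, and by continuity this holds for all $\alpha$. This is a Rayleigh inequality of the type known for stable polynomials [15]. The choice $\alpha=0$ gives $D>0$, and $\alpha=-n^*/D$ then gives $D\ge|n|^2+F^2$.

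Since $\partial_Up=D-\mathrm{Re}\,n+\frac14$ and $n-\frac12=\frac12(\partial_\mu p+i\partial_\theta p)$, we arrive at

$$
\partial_Up\ge\tfrac14|\nabla p|^2 .\tag{15}
$$

Along the straight line from $(0,v')$ to $(U,v)$, with velocity $\dot v=(v-v')/U$, the derivative of $p$ is therefore at least

$$
\tfrac14|\nabla p|^2+\dot v\cdot\nabla p\ge-|\dot v|^2 .
$$

Integration proves Eq. (4) for $j>0$. The case $j=0$ follows from the continuity of $\mathcal Z$.

Two consequences will be needed. Choosing $v'=(\mu,\theta,j+\sqrt U)$ and using $2\cosh x-2\ge x^2$ gives

$$
p\ge p_{\rm MF}\ge-C\rho,\qquad \rho=1+|\ln U| .\tag{16}
$$

Also, $p$ is convex in $\ln U$ by Eq. (10). The mean number of vertices per site and unit time is thus bounded by

$$
U\partial_Up\le p(eU,v)-p(U,v)\le C\rho .\tag{17}
$$

***Fluctuations at large imbalance –*** Equation (13) supplies a converse to Eq. (15):

$$
\partial_Up\le\tfrac14|\nabla p|^2+\tfrac14\sum_{a=0,1,3}\mathrm{Var}\,s_a .\tag{18}
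$$

We shall show that, for $y\ge1$,

$$
\mathrm{Var}\,s_a\le\frac{C\rho\,\chi}{j^2},\qquad \chi=\zeta+L^{-1/2},\qquad \zeta=y^{-2d/(6d+9)} .\tag{19}
$$

Short-wavelength fluctuations will be removed by the fast rotation generated by $y\varepsilon$. This is the mechanism of velocity averaging in kinetic theory [16]. Long-wavelength fluctuations will be controlled by the absence of zeros. We may assume $\chi\le\min(1,1/T_0)$, since otherwise Eq. (19) follows from Eq. (12).

For $a=0,1,3$ let $Y=-i,\sigma_1,\sigma_3$, respectively. Define the $V\times V$ matrix $A=\frac12\mathrm{tr}_{\rm Nambu}(YS)$. Its diagonal is $s_a$, with Fourier components

$$
\hat s_Q(\tau)=\frac1V\sum_kA_{k+Q,k}(\tau).
$$

Translation invariance gives $\mathrm{Var}\,s_a=\sum_Q\mathrm{Var}\,\hat s_Q(0)$. The weights $a_Q^2=V^{-1}\sum_k|A_{k+Q,k}(0)|^2$ satisfy $\sum_Qa_Q^2\le C/j^2$.

*(i) Structure factor.* Replace $M$ by $M-\lambda g(x,\tau)Y$, where $g$ is real, smooth and periodic in time, with $|g|\le1$. The margin is at least $j-|\lambda|$, so $\mathcal Z(\lambda)\neq0$ for $|\lambda|<j$. The argument for Eq. (8), together with Eq. (16), gives $\ln|\mathcal Z(\lambda)/\mathcal Z(0)|\le C\rho\beta V$ on this disc. The Borel-Carathéodory inequality then yields

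$$
|\partial_\lambda^2\ln\mathcal Z(0)|\le C\rho\beta V/j^2 .
$$

In each configuration, Eq. (12) gives $|\partial_\lambda\ln w|\le C\beta V/j$ for $|\lambda|\le j/2$. Cauchy's estimate gives $|\partial_\lambda^2\ln w|\le C\beta V/j^2$ at $\lambda=0$. At that point $\partial_\lambda\ln w=\sum_x\int gs_a\,d\tau$ is real, and so

$$
\mathrm{Var}\Big(\sum_x\int gs_a\,d\tau\Big)=\partial_\lambda^2\ln\mathcal Z-\mathbb E\,\partial_\lambda^2\ln w\le\frac{C\rho\beta V}{j^2}.
$$

Taking sines and cosines for $g$ shows that each Matsubara component $\beta^{-1}\int e^{i\omega\tau}\hat s_Q\,d\tau$ has variance at most $C\rho/(j^2\beta V)$. Different frequencies are uncorrelated by stationarity. Parseval's identity therefore gives, for $t\le\beta$,

$$
\mathrm{Var}\Big(\frac1t\int_0^t\hat s_Q\,d\tau\Big)\le\frac{C\rho}{j^2Vt}.\tag{20}
$$

*(ii) Comparison with free rotation.* Let $u(t)$ be the unitary propagator made of $i\eta$ and the vertex reflections alone. Between vertices $\dot S=-[M,S]$, and at a vertex $S$ is conjugated by the reflection. Only the bounded Hermitian part of $M$ contributes to the derivative of $u^\dagger Su$. Hence

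$$
\|S(t)-uS(0)u^\dagger\|\le Ct/j .
$$

If there are $N_t$ vertices in $[0,t]$, then $u-e^{-it\eta}$ has rank at most $2N_t$. The matrix $uS(0)u^\dagger-e^{-it\eta}S(0)e^{it\eta}$ thus has rank at most $4N_t$ and norm at most $C/j$. Its squared Hilbert-Schmidt norm is at most $CN_t/j^2$, and $\mathbb EN_t\le C\rho Vt$ by Eq. (17).

Define the freely rotated amplitude

$$
\hat s^{\,0}_Q(t)=\frac1V\sum_kA_{k+Q,k}(0)\,e^{-iyt\,\omega_k},\qquad\omega_k=\varepsilon_{k+Q}-\varepsilon_k .
$$

For $t\le\min(1,\beta)$ the two estimates combine to

$$
\mathbb E\sum_Q|\hat s_Q(t)-\hat s^{\,0}_Q(t)|^2\le\frac{C\rho\,t}{j^2}.\tag{21}
$$

*(iii) Short wavelengths.* Suppose $|Q|=\max_i|Q_i|>Q_0$, with $Q_i\in(-\pi,\pi]$. The fraction of momenta $k$ for which $\omega_k$ lies in a given interval of length $\ell$ is at most

$$
C\big[(\ell/Q_0)^{1/2}+1/L\big].
$$

To see this, vary only a component $k_i$ with $|Q_i|=|Q|$. For the cosine dispersion, $\omega_k=4\sin(Q_i/2)\sin(k_i+Q_i/2)+\text{const}$. For the quadratic dispersion, $\omega_k$ consists of two linear pieces with slopes of modulus at least $2|Q_i|$. In both cases the allowed $k_i$ lie in at most two arcs, of total length at most $C(\ell/Q_0)^{1/2}$.

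Next, majorize the indicator of $[0,t_1]$ by a multiple of $\sin^2(t/2t_1)/(t/2t_1)^2$. The Fourier transform of this function is bounded by $2\pi t_1$ and supported in $[-1/t_1,1/t_1]$. Only pairs with $|\omega_k-\omega_{k'}|\le1/(yt_1)$ then contribute to the time integral of $|\hat s_Q^{\,0}|^2$. The Cauchy-Schwarz inequality gives

$$
\frac1{t_1}\int_0^{t_1}|\hat s_Q^{\,0}|^2dt\le Ca_Q^2\big[(yt_1Q_0)^{-1/2}+1/L\big].
$$

By stationarity and Eq. (21),

$$
\sum_{|Q|>Q_0}\mathrm{Var}\,\hat s_Q\le\frac{C\rho}{j^2}\big[t_1+(yt_1Q_0)^{-1/2}+1/L\big].\tag{22}
$$

*(iv) Long wavelengths.* For $|Q|\le Q_0$ we have $|\hat s^{\,0}_Q(t)-\hat s_Q(0)|\le CytQ_0a_Q$. We replace $\hat s_Q(0)$ by its average over $[0,t_2]$, estimate the difference with Eq. (21), and apply Eq. (20) to the average. If $Q_0L\ge1$, there are at most $CQ_0^dV$ such momenta, and

$$
\sum_{|Q|\le Q_0}\mathrm{Var}\,\hat s_Q\le\frac{C\rho}{j^2}\Big[t_2+(yt_2Q_0)^2+\frac{Q_0^d}{t_2}\Big].\tag{23}
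$$

Now choose

$$
t_1=\zeta,\qquad t_2=\zeta^{7/2},\qquad Q_0=\zeta^{9/(2d)} .
$$

Then $yQ_0=\zeta^{-3}$, and both brackets in Eqs. (22) and (23) are at most $3\chi$. If $Q_0L<1$, only $Q=0$ occurs in step (iv), and it does not rotate. The bracket in Eq. (23) is then replaced by $t_2+1/(Vt_2)$, and we take $t_2=L^{-1/2}$ instead. This proves Eq. (19).

***The limit of large imbalance –*** We integrate Eq. (18) along characteristics, following the Hamilton-Jacobi approach to mean-field models [17]. Fix $v=(\mu,0,j)$, now allowing $j=0$, and set $v_*=(\mu,0,j+\chi^{1/3})$. Since $\partial_jp>0$, we have $p(U,v)\le p(U,v_*)$.

Starting from $(U,v_*)$, solve $\dot v=-\frac12\nabla p(U',v)$ toward decreasing $U'$. The source increases in this direction and so stays above $\chi^{1/3}$. Stop at $U_1=0$, or earlier if $|v-v_*|$ reaches a radius $R$. Along the trajectory, Eqs. (18) and (19) give

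$$
\frac{dp}{dU'}=\partial_Up-\tfrac12|\nabla p|^2\le-|\dot v|^2+C_R\,\rho(U')\,\chi^{1/3}.
$$

The function $\rho$ is integrable at zero. If $v_1$ denotes the end point, the Cauchy-Schwarz inequality yields

$$
p(U,v_*)\le p(U_1,v_1)-\frac{|v_1-v_*|^2}{U}+C_R\,\chi^{1/3}.\tag{24}
$$

If the radius $R$ were reached, Eqs. (8) and (16) would imply $R^2/U\le C(1+R)+C_R\chi^{1/3}$, with $C$ independent of $R$. This is impossible if we first fix $R$ large and then take $\chi$ small. Hence $U_1=0$ and $p(U_1,v_1)=p_0(v_1)$.

Replacing $v_*$ by $v$ in the quadratic term of Eq. (24) costs at most $C\chi^{1/3}$. We conclude that $p\le p_{\rm MF}+C\chi^{1/3}$. If $\chi$ is not small, the same bound follows from Eqs. (8) and (16) by enlarging $C$. This proves Eq. (5).

To obtain Eq. (6), expand the summand of Eq. (2) as

$$
E_k+2T\sum_{n\ge1}\frac{(-1)^{n+1}}{n}\,e^{-n\beta E_k}\cos n\beta\eta_k .
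$$

As a function of $k_1$, the amplitude $e^{-n\beta E_k}$ lies in $[0,1]$ and has at most four monotone pieces. The phase has only nondegenerate stationary points. By van der Corput's lemma [18], the momentum integral of $e^{-n\beta E_k}\cos n\beta\eta_k$ is at most $C(n\beta y)^{-1/2}$ in modulus. The integrated series is therefore $O(T^{3/2}y^{-1/2})$, uniformly in $v'$.

The limit $L\to\infty$ can be taken inside Eq. (3). Indeed, the supremum is approached in a bounded set. Restricting it to $\Delta\ge\delta$ costs at most $C\delta$, because $p_0$ increases with $\Delta$, and on the remaining compact set the Riemann sums converge uniformly. Equation (6) now follows from Eqs. (4) and (5).

Finally, at fixed $L$ we have $\limsup_{\beta\to\infty}p=-E_0/V$, while $p_{\rm MF}$ tends to Eq. (7) with the integral replaced by a sum. All constants are independent of $T\le T_0$, so the results hold at $T=0$.

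***Analytic continuation –*** The Hermitian part of $H$ is the mass-balanced Hamiltonian, so $E_0(iy)\ge E_0(0)$. Writing $E_{\rm BCS}$ for the mean-field ground-state energy on the same lattice, we find for every $y$ that

$$
E_0(0)\le E_0(iy)\le E_{\rm BCS}.\tag{25}
$$

Per site, the upper bound is attained for $L,y\to\infty$. The imaginary axis thus connects the physical gas to a solvable limit, and its entire correlation energy is accumulated along a path without a sign problem.

This constrains the functions used for the continuation. The polynomials of Ref. [3] can only be local approximations, since the exact pressure is bounded on the imaginary axis. A rational approximation in $\bar m^2$ that is meant to describe the whole axis must have a finite limit at infinity, and Eq. (7) fixes that limit.

With a pair source, we can also bound the error of the continuation. For complex $\bar m$, the margin is at least $j-|\mathrm{Re}\,\bar m|\max_k\varepsilon_k$. Hence $\mathcal Z$ has no zeros in the strip

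$$
|\mathrm{Re}\,\bar m|<r=j/\max_k\varepsilon_k .
$$

For real $\bar m$ this is a case of Ref. [8]. Applying the Borel-Carathéodory inequality around each point $iy$ bounds $|p|$ by a constant $K$ on any narrower strip $|\mathrm{Re}\,\bar m|\le r'<r$, uniformly in $L$ and $T\le T_0$.

Suppose a fit function is holomorphic and bounded by $K$ on this strip, and is accurate to $\delta$ on the imaginary axis. By the three-lines theorem, its error at real $|\bar m|\le r'$ is at most

$$
\delta^{\,1-|\bar m|/r'}(2K)^{|\bar m|/r'} .
$$

Equations (4)–(6) control the part of the imaginary axis that lies beyond any finite simulation.

***Connection to lattice calculations –*** Our results apply at every lattice coupling, including the one tuned to unitarity. At $j=0$ the functional in Eq. (7) is concave in the variables $(\mu',\mu'^2+\Delta^2)$, so the usual solution of the gap and number equations is its global maximum. In the dilute limit at unitarity, this solution gives $\xi=0.5906$.

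Define $\xi(\bar m)$ at fixed reduced mass, so that the physical pressure is $\xi^{-3/2}$ times that of the free balanced gas. Equation (4) then implies

$$
\xi(iy)\le0.5906
$$

for every $y$ at which the continuum limit exists. Equation (6) gives equality if $y\to\infty$ is taken before the continuum limit.

The MC study of Ref. [5] holds the mean mass fixed, so it measures $\xi(iy)/(1+y^2)$. Its data for $y\le1$ were fitted to $\xi(0)/(1+\xi_My^2)$. The large-volume result is $\xi(0)=0.420\pm0.007$ and $\xi_M=0.693\pm0.111$. This fit extrapolates to

$$
\xi(i\infty)=\xi(0)/\xi_M=0.61\pm0.10,
$$

in agreement with $0.5906$. Conversely, imposing the exact end point eliminates one of the two fit parameters and gives $\xi_M=0.71$. This comparison is only a consistency check. The data were taken at filling $0.05$, the fits at individual volumes give larger ratios, and the fit form is an ansatz.

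***Summary –*** We have turned the mean-field analysis of Fermi gases with imaginary mass imbalance into statements about the full interacting lattice theory. Mean-field theory bounds the exact pressure at every imaginary imbalance. It becomes exact at large imbalance, with a power-law error, for two species with a contact interaction in any dimension. At every temperature the limit is the BCS ground-state pressure. MC calculations therefore gain a rigorous check at every $y$ and an exact boundary value for their fits.

Three limitations remain. The exponent $\kappa$, which is $2/27$ in three dimensions, has not been optimized. The constant in Eq. (5) depends on the lattice spacing, so we have not shown that the continuum limit and the limit $y\to\infty$ commute. Finally, although Eqs. (4)–(6) hold without a pair source, the zero-free strip closes as $j\to0$. Whether the tricritical point of the full theory can be reached by continuation is still open.
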